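# Quantum Mechanical Detection of Bifurcation Points to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bifurcation points of a Hamiltonian system can be located from its energy levels with an error smaller than any prescribed power of Planck's constant. The chi-squared value of the smoothed two-point correlation function, integrated over the parameter, stays bounded when the closed orbits are nondegenerate. Under a non-cancellation condition, it diverges at every bifurcation. For analytic families it gives an estimate with error $O(\hbar^N)$ for arbitrarily large $N$, in any dimension and without knowledge of the bifurcation type. For the lemon-shaped billiard, one Fourier component of the level density is shown to converge to a sum of delta functions at the bifurcation points of the bouncing orbit. This gives the same accuracy with no assumption on the other orbits.

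## 1. Introduction

Bifurcation points are usually found by following a periodic orbit and monitoring its monodromy matrix [1]. For Hamiltonian systems, Makino [2] proposed to read them from the quantum energy levels instead. Bifurcating orbits leave strong traces in level statistics [3–5], and he applied a $\chi^2$ test to the two-point correlation function (TPCF) of a lemon-shaped billiard. The largest maxima of $\chi^2$ were near the known bifurcation points. The evidence was numerical, the maxima were displaced by up to 8% at low energy and 3% at high energy, and several had no identified classical counterpart. General Hamiltonians were left for future work.

Semiclassical theory explains why a peak has limited resolution. The uniform approximations [6,7], derived separately for each normal form, spread a bifurcation over a parameter interval whose width is a fractional power of $\hbar$. For a saddle-node the width is $\hbar^{2/3}$, and the maximum is displaced by the same order. Berry, Keating and Schomerus [8] argued from normal forms that bifurcations dominate parameter-averaged moments of spectral fluctuations. We take the idea of using such moments from them.

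On the rigorous side, the wave trace gives the stability of a nondegenerate orbit of isolated length [9,10]. This allows resonances of that orbit to be inferred indirectly, but it breaks down for an orbit that is itself degenerate. Kaloshin, Koval and Vig [11] computed the growth of the wave invariants near a degeneracy of corank one. We know of no spectral estimate of a general bifurcation point with a proved error bound.

This paper gives three results.

1. A smoothed $\chi^2$ statistic gives no false alarms. Under a non-cancellation condition it detects every bifurcation in the chosen range of periods (Theorem 1).
2. In analytic families it locates a bifurcation of any type to $O(\hbar^N)$, far below the width of the peak (Theorem 2).
3. For the lemon-shaped billiard, all bifurcation points of the bouncing orbit are obtained to this accuracy unconditionally, despite the corners (Theorem 3).

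Section 2 introduces the systems and Section 3 treats their bifurcations. The TPCF is analyzed in Section 4, and the estimates are constructed in Section 5. Section 6 contains a summary and discussion.

## 2. Hamiltonian families and the lemon-shaped billiard

Consider
$$\hat H_\delta=-\tfrac12\hbar^2\Delta_{g_\delta}+V_\delta$$
on a compact manifold without boundary, of dimension at least two. The metric and the potential are smooth in the position and in a parameter $\delta$, which ranges over an open interval. The family is called *analytic* if these data are real analytic. Fix an energy $E$ that is a regular value of every classical Hamiltonian $H_\delta$. We write
$$k=1/\hbar,\qquad \epsilon_j=k(E_j-E),$$
where $E_j$ are the levels. If $V_\delta=0$ and $E=1/2$, then $\epsilon_j=(\lambda_j-k^2)/2k$, where $\lambda_j$ are the eigenvalues of $-\Delta$. Increasing $k$ then just means moving up in one fixed spectrum.

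The lemon-shaped billiard of Ref. [2] is the intersection of two discs of radius $\sqrt{1+\delta^2}/\delta$ centered at $(0,\pm(1-\delta)/\delta)$, with $0<\delta<1$. We measure lengths in units of its half-width. The domain becomes
$$|y|<1-R+\sqrt{R^2-x^2},\qquad \frac1R=1-\frac{1-\delta}{\sqrt{1+\delta^2}} .\tag{1}$$
The map $\delta\mapsto R$ is a diffeomorphism of $(0,1)$ onto $(1,\infty)$. For this system $\epsilon_j=(\lambda_j-k^2)/2k$, where $\lambda_j$ are the Dirichlet eigenvalues of the domain (1).

## 3. Bifurcations

Repetitions are counted as closed orbits. A closed orbit $\gamma$ of energy $E$ has period $T_\gamma$, primitive period $T^\sharp_\gamma$, action $S_\gamma$, Maslov index $\mu_\gamma$ and reduced monodromy matrix $M_\gamma$. It is *degenerate* if
$$D_\gamma=\det(1-M_\gamma)$$
vanishes.

We call $\delta_*$ a *bifurcation point of period $T_*$* if it has a degenerate orbit of period $T_*$ that is a limit of nondegenerate closed orbits of the family, with converging periods. This includes saddle-node, pitchfork and period-multiplying bifurcations. No normal form or finite codimension is assumed. The following lemma replaces the classification of normal forms.

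**Lemma 1.** *Let $\delta_*$ be a bifurcation point of period $T_*$. There are $c>0$ and intervals $I_i$ shrinking to $\delta_*$ with the following property. Each $I_i$ carries a smooth branch of nondegenerate orbits, with periods tending to $T_*$ as $i\to\infty$, and along it*
$$\int_{I_i}D_\gamma^{-2}\,d\delta\ge c .$$

*Proof.* Let $\mathcal P(z,\delta)$ be the Poincaré map of the degenerate orbit, on a compact neighborhood of $(0,\delta_*)$. Put $D=\det(1-\partial_z\mathcal P)$. By assumption there are fixed points $(z_i,\delta_i)\to(0,\delta_*)$ with determinants $D_i\neq0$, and $D_i\to0$.

Each fixed point continues according to
$$z'=(1-\partial_z\mathcal P)^{-1}\partial_\delta\mathcal P .$$
Cramer's rule gives $|z'|\le C/|D|$. Hence $|D'|\le C'(1+|z'|)$, and so $|(D^2)'|\le C_1$ along the branch, with $C_1$ independent of $i$.

On $I_i=\{|\delta-\delta_i|\le D_i^2/2C_1\}$ we therefore have $\frac12D_i^2\le D^2\le\frac32D_i^2$ and $|z-z_i|=O(|D_i|)$. For large $i$ the branch thus exists on all of $I_i$, and the integral is at least $2/(3C_1)$. ∎

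In the billiard (1), the bouncing orbit on the $y$ axis has length 4. Its matrix for one bounce has eigenvalues $e^{\pm i\theta}$, where [2]
$$\cos\theta=1-2/R,\qquad 0<\theta<\pi,\qquad \theta'(\delta)>0 .$$
The $n$th repetition is degenerate when $\theta=\pi m/n$ with $0<m<n$. Solving Eq. (1) for $\delta$ gives
$$\delta_{m/n}=\frac{\sqrt{2-c^2}-c}{\sqrt{2-c^2}+c},\qquad c=\cos^2\frac{\pi m}{2n}.\tag{2}$$
The points $\delta_n^{\rm B}$ of Ref. [2] are those with $m=1$.

## 4. Two-point correlation function

We use the convention $\hat f(t)=\int f(\epsilon)e^{it\epsilon}d\epsilon$ and choose two real even functions.

- The energy window $\varphi$ has a smooth transform $\hat\varphi$, which is positive for $|t|<t_0\le1$ and zero elsewhere, with $\hat\varphi(0)=1$.
- The bin function $b$ has a smooth transform $\hat b$, which is nonzero exactly for $t_1<|t|<t_2$, where $t_1>t_0$.

Because $\hat b$ vanishes near $t=0$, the smooth background is removed and no curve has to be fitted. The periods being examined form the interval $J=(t_1-t_0,\,t_2+t_0)$.

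The smoothed TPCF and its chi-squared value are
$$R_2(L)=\sum_{i,j}\varphi(\epsilon_i)\varphi(\epsilon_j)\,b(L-\epsilon_i+\epsilon_j),\qquad \chi^2(k,\delta)=\int R_2(L)^2\,dL .$$
Put $Z(t)=\sum_j\varphi(\epsilon_j)e^{-it\epsilon_j}$. Parseval's identity gives
$$\chi^2=\frac1\pi\int_{t_1}^{t_2}\hat b(t)^2\,|Z(t)|^4\,dt .\tag{3}$$
Let $\langle\cdot\rangle_K$ be the average over $k$ with weight $K^{-1}\omega_0(k/K)$, where $\omega_0\in C_c^\infty(1,2)$ is nonnegative with integral one. For a smooth, compactly supported weight $w$, our statistic is
$$X_K[w]=\int w(\delta)\,\langle\chi^2\rangle_K\,d\delta .\tag{4}$$

We use two standard forms of the trace formula [9,12,13], for $t_1\le t\le t_2$.

**(T1)** Locally uniformly in $\delta$, and whether or not the orbits are degenerate, $Z$ is a finite sum
$$Z=\sum_\alpha k^{m_\alpha}\int e^{ik\phi_\alpha(y,\delta)}a_\alpha(y,t,\delta;k)\,dy+O(k^{-\infty}).$$
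Here $2m_\alpha\in\mathbb Z$, and the $a_\alpha$ are smooth, compactly supported in $y$, and have expansions in powers of $1/k$. The phases are sums of short-time solutions of the Hamilton–Jacobi equation. For an analytic family they are therefore analytic in $(y,\delta)$.

**(T2)** If all orbits with period in $\bar J$ are nondegenerate, they are finite in number, and
$$Z=\frac1{2\pi}\sum_\gamma\frac{T^\sharp_\gamma\,\hat\varphi(T_\gamma-t)}{|D_\gamma|^{1/2}}\,e^{ikS_\gamma-i\pi\mu_\gamma/2}+O(k^{-1}).$$
This holds uniformly on compact sets of such parameters.

Orbits of equal action can cancel in a trace formula [14]. We exclude this by the following condition.

**(N)** For almost every $\delta$, the orbits with period in $\bar J$ are nondegenerate, and no two of equal action have Maslov indices differing by $2$ modulo $4$.

Copies of an orbit under symmetries or time reversal are allowed. Nothing is required at the bifurcation point itself.

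**Theorem 1.** *Let the family be smooth and $w\ge0$.*

*(a) If no parameter in $\operatorname{supp}w$ has a degenerate orbit with period in $\bar J$, then $X_K[w]$ is bounded as $K\to\infty$.*

*(b) If (N) holds and $w(\delta_*)>0$ at a bifurcation point with period in $J$, then $X_K[w]\to\infty$.*

*Proof.* Part (a) follows from (T2) and Eq. (3).

For (b), fix a parameter at which the conditions in (N) hold. Group the terms of (T2) by action, so that $Z=\sum_SA_S(t)e^{ikS}+O(1/k)$. The Cauchy–Schwarz inequality gives
$$\liminf_{K\to\infty}\langle|Z|^4\rangle_K\ge\lim_{K\to\infty}\langle|Z|^2\rangle_K^2=\Big(\sum_S|A_S|^2\Big)^2 .$$
Choose an orbit $\gamma$ and multiply $A_{S_\gamma}$ by $e^{i\pi\mu_\gamma/2}$. By (N), every term then has phase $1$ or $\pm i$. Taking the real part,
$$|A_{S_\gamma}|\ge\frac{T_\gamma^\sharp\,\hat\varphi(T_\gamma-t)}{2\pi|D_\gamma|^{1/2}} .$$
The primitive periods are bounded below. Also, $\int\hat b(t)^2\hat\varphi(T-t)^4dt$ is bounded below for $T$ near $T_*\in J$. Fatou's lemma in $t$ now yields
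$$\Gamma(\delta):=\liminf_{K\to\infty}\langle\chi^2\rangle_K\ge c'D_\gamma^{-2}$$
almost everywhere on the branches of Lemma 1.

Hence $\int_{I_i}\Gamma\ge cc'$ although $|I_i|\to0$. So $\Gamma$ is not integrable on any neighborhood of $\delta_*$. Fatou's lemma in $\delta$ gives $\liminf X_K[w]\ge\int w\Gamma\,d\delta=\infty$. ∎

The fourth power in Eq. (3) is the lowest that works. At a generic saddle-node, the Airy approximation [6,7] gives
$$|Z|\le C\min\big(k^{1/6},\,|\delta-\delta_*|^{-1/4}\big).$$
Thus $\int|Z|^p\,d\delta$ stays bounded for every $p<4$. This threshold for a fold is familiar from optics [15]. Theorem 1 shows that no bifurcation, however degenerate, requires a higher power.

## 5. Bifurcation point detection

### 5.1 Analytic families

Let the family be analytic and satisfy (N). Over a compact parameter interval, the triples (point, period, $\delta$) describing degenerate orbits with period in $\bar J$ form a compact semianalytic set. Such a set has finitely many connected components [16]. By (N), each component lies over a single value of $\delta$. A weight of small support therefore isolates any given bifurcation point.

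The estimate is a center of mass in $\delta$, corrected by Richardson extrapolation with exponents read from the data. Fix an integer $N$ and proceed as follows.

1. Compute $y_K=\log_2(X_{2K}[w]/X_K[w])$. Let $r$ be the multiple of $1/N!$ nearest to $y_K$. Let $j$ be the integer in $[0,N]$ nearest to $(y_K-r)\ln K$.
2. Put $\kappa=2^{1/(N^2N!+N)}$ and $(\tau F)(K)=F(\kappa K)$. With $r$ and $j$ held fixed, define
$$\mathcal F=(\tau-\kappa^r)^j\prod_{i=1}^{N\cdot N!}\big(\tau-\kappa^{\,r-i/N!}\big)^N .$$
3. Set
$$\delta_N^{\rm qm}(K)=\frac{\mathcal FX_K[\delta w]}{\mathcal FX_K[w]} .\tag{5}$$

Only levels with $K<k<4K$ enter, and no classical orbit is computed.

**Theorem 2.** *Let an analytic family satisfy (N), and let $\delta_*$ be a bifurcation point with period in $J$. Suppose that $w\ge0$, that $w(\delta_*)>0$, and that no other parameter in $\operatorname{supp}w$ has a degenerate orbit with period in $\bar J$. Then $X_K[w]\ge c\ln K$ for large $K$, and for every sufficiently large $N$,*
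$$\delta_N^{\rm qm}(K)=\delta_*+O(K^{-N}).$$

*Proof.* We use the following consequence of the resolution of singularities [17]. If $\Phi$ is real analytic near a compact subset of $\mathbb R^m$, there is an integer $q$ such that, for every smooth $a$ supported in that set,
$$\int e^{ik\Phi}a\sim\sum_{s}e^{iks}\sum_{l\ge0}\sum_{j'<m}C_{s,l,j'}(a)\,k^{-l/q}\ln^{j'}k .$$
Here $s$ runs over the finitely many critical values of $\Phi$.

By (T1) and Eq. (3), $\int w\chi^2d\delta$ is a finite sum of such integrals, up to $O(k^{-\infty})$. The phases are
$$\phi_{\alpha_1}(y_1,\delta)+\phi_{\alpha_2}(y_2,\delta)-\phi_{\alpha_3}(y_3,\delta)-\phi_{\alpha_4}(y_4,\delta),$$
and $\delta$ is one of the integration variables. Averaging over $k$ makes each term with $s\ne0$ smaller than any power of $K^{-1}$. After enlarging $q$, we obtain
$$X_K[\tilde w]\sim\sum_{r'\in q^{-1}\mathbb Z,\ r'\le r_0}K^{r'}p_{r'}[\tilde w](\ln K)\tag{6}$$
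for every smooth $\tilde w$ supported in $\operatorname{supp}w$. The $p_{r'}$ are polynomials whose degrees are at most a fixed $j_0$.

By Theorem 1(b), the leading term for $\tilde w=w$ is $cK^{r_*}\ln^{j_*}K$, with $c>0$ and either $r_*>0$, or $r_*=0$ and $j_*\ge1$. This proves the first claim. It also gives
$$y_K=r_*+\frac{j_*}{\ln K}+O(\ln^{-2}K).$$
Take $N\ge q$ and $N>j_0$. For large $K$, step 1 then returns exactly $r=r_*$ and $j=j_*$.

Now put $w_1=(\delta-\delta_*)w$. Split the integral (4) smoothly at a distance of order $\varepsilon$ from $\delta_*$, and apply Theorem 1(a) to the outer part. This gives
$$|X_K[w_1]|\le\varepsilon X_K[w]+O_\varepsilon(1),$$
so $X_K[w_1]=o(X_K[w])$. In the expansion (6) for $w_1$, therefore, $p_{r'}=0$ for $r'>r$, and $p_r$ has degree less than $j$.

Applied to $K^{r'}p(\ln K)$, the factor $\tau-\kappa^{r''}$ lowers the degree of $p$ by exactly one if $r''=r'$, annihilating constants. Otherwise it preserves the degree. Hence $\mathcal F$ annihilates all terms with $r-N\le r'<r$, and also $K^r\ln^{j'}K$ for $j'<j$. It maps $K^r\ln^jK$ to a nonzero multiple of $K^r$. Thus
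$$\mathcal FX_K[w]=c_1K^r+O(K^{r-N}),\qquad \mathcal FX_K[w_1]=O(K^{r-N}),$$
with $c_1\ne0$. The ratio of the second quantity to the first is $\delta_N^{\rm qm}-\delta_*$. ∎

### 5.2 The lemon-shaped billiard

Theorem 2 does not apply to the billiard, which has corners and for which we have not verified (N). Here a simpler statistic gives an unconditional result. For $n\ge1$ and $w\in C_c^\infty(0,1)$, put
$$Y_k[w]=\int w(\delta)\sum_j\varphi(\epsilon_j)\cos\big[4n(k+\epsilon_j)\big]\,d\delta .\tag{7}$$

**Theorem 3.** *There are constants $c_l[w]$ such that, as $k\to\infty$,*
$$Y_k[w]\sim\sum_{m=1}^{n-1}\frac{(-1)^m\,w(\delta_{m/n})}{n\,\theta'(\delta_{m/n})}+\sum_{l\ge1}c_l[w]\,k^{-l}.\tag{8}$$
*Suppose that $\operatorname{supp}w$ contains exactly one of the points $\delta_{1/n},\dots,\delta_{(n-1)/n}$, and that $w\neq0$ there. Then for every $N\ge1$ this point satisfies*
$$\delta_{m/n}=\sum_{i=1}^N(-1)^{i-1}\binom Ni\frac{Y_{k/i}[\delta w]}{Y_{k/i}[w]}+O(k^{-N}).\tag{9}$$

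Thus the limiting signal is a sum of delta functions, placed exactly at the bifurcation points. Already for $N=1$ the error is $O(1/k)$.

The proof rests on a monotonicity. As $R$ increases, the domain (1) grows everywhere except at the two ends of the bouncing orbit. A positive imaginary part of $R$ therefore damps all other motion. Monotonicity in a shape parameter was used for bouncing-ball states by Hassell [18], and estimates at complex parameters by Li and Zworski [19].

*Proof.* Change variables by $w\,d\delta=\omega(R)\,|dR|$. By a partition of unity, we may assume that $\omega$ is supported near one point $R_0>1$. Put $h=1/k$ and $\rho_n(\epsilon)=\varphi(\epsilon)e^{-4in\epsilon}$. Let $H_R$ be the Dirichlet Laplacian, and set
$$P=h^2H_R,\qquad W=(P-1)/2h .$$
Then
$$Y_k[w]=\operatorname{Re}\;e^{-4ink}\int\omega(R)\operatorname{Tr}\rho_n(W)\,dR .$$

*Step 1: a fixed domain.* Let $\Omega=\{(u,v):|v|<1-u^2\}$. For a small $\beta>0$, put $\sigma=\beta(R-R_0)$ and
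$$s=u\sqrt{1-\sigma(1-u^2)},\qquad x=s\sqrt{2R-s^2},\qquad y=(1+\sigma u^2)v .$$
The boundary in Eq. (1) is $|y|=1-s^2$, and $1-s^2=(1+\sigma u^2)(1-u^2)$. So for $R$ near $R_0$ this map takes $\bar\Omega$ diffeomorphically onto the closed billiard.

In these coordinates the dual metric is $\xi_v^2+G_R(\xi_u,u\xi_v)$. With $x_u=\partial x/\partial u$,
$$G_R(p_1,p_2)=x_u^{-2}\Big(p_1-\frac{2\sigma v}{1+\sigma u^2}p_2\Big)^2-\frac{\sigma(2+\sigma u^2)}{(1+\sigma u^2)^2}\,p_2^2 .$$
For $\beta=0$ we have $x_u^{-2}=(2R-u^2)/[4(R-u^2)^2]$. Hence, at $R=R_0$,
$$\partial_RG_R=-\Big(\frac{R_0}{2(R_0-u^2)^3}+O(\beta)\Big)p_1^2-4\beta v\,x_u^{-2}p_1p_2-2\beta p_2^2 .$$
Fix $\beta$ so small that this form is negative definite on $\bar\Omega$.

Multiply wave functions by the square root of the Jacobian. Then $H_R$ acts on the fixed space $L^2(\Omega)$, with form domain $H_0^1(\Omega)$ and quadratic form
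$$\int_\Omega|\partial_v\psi|^2+G_R(\nabla'\psi,\overline{\nabla'\psi})+Q_R|\psi|^2,\qquad \nabla'=(\partial_u,\,u\partial_v).$$
The potential $Q_R$ is bounded, holomorphic in $R$, and real for real $R$. This is a holomorphic family of sectorial forms [20]. For complex $R$ near $R_0$ with $\eta=\operatorname{Im}R\ge0$,
$$\begin{aligned}\operatorname{Re}\langle P\psi,\psi\rangle&\ge c\|h\nabla\psi\|^2-Ch^2\|\psi\|^2,\\ -\operatorname{Im}\langle P\psi,\psi\rangle&\ge c\eta\|h\nabla'\psi\|^2-C\eta h^2\|\psi\|^2 .\end{aligned}\tag{10}$$

Write $\|\psi\|_1^2=\|\psi\|^2+\|h\nabla\psi\|^2$, and let $\|\cdot\|_{-1}$ be the dual norm. By Eq. (10), $\|(W-\epsilon)^{-1}\|\le2$ on the line $\operatorname{Im}\epsilon=1$ for small $h$. For any $\rho$ with $\hat\rho\in C_c^\infty(0,\infty)$, define
$$\rho(W)=\frac1{2\pi i}\int_{\operatorname{Im}\epsilon=1}\rho(\epsilon)(W-\epsilon)^{-1}d\epsilon .$$
Since $\rho$ decays in the lower half-plane, this agrees with the functional calculus for real $R$. It is holomorphic and uniformly bounded for $\eta\ge0$. Because $\int\rho=0$,
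$$(P-1)\rho(W)=2h\,(\epsilon\rho)(W),\tag{11}$$
and $\epsilon\rho$ belongs to the same class as $\rho$. By Eqs. (10) and (11), $\rho(W)$ is uniformly bounded from $L^2$ to the norm $\|\cdot\|_1$.

*Step 2: only the neighborhood of the bouncing orbit contributes.* In the strip $|u|<1/2$, use the coordinate $z=v/(1-u^2)\in(-1,1)$. Let $\zeta$ be the momentum conjugate to $u$ at fixed $z$. Note that
$$\partial_u|_z=\partial_u-\frac{2v}{1-u^2}\,u\partial_v$$
is controlled by $\nabla'$.

Let $B$ be a semiclassical pseudodifferential operator [21] acting in $u$ at fixed $z$, with kernel supported in the strip. Its symbol has small compact support and equals $1$ near $(u,\zeta)=(0,0)$. It preserves the Dirichlet condition. Put $A=1-B$. Let $A'=1-B'$ be of the same kind, with the symbol of $B'$ supported in the interior of the set where that of $B$ equals $1$.

The symbol calculus in the single variable $u$ gives $A=AA'+O(h^\infty)$ and
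$$\|[P,A]\Psi\|_{-1}\le Ch\|A'\Psi\|_1+O(h^\infty)\|\Psi\|_1,\tag{12}$$
$$\|A\Psi\|\le C\|uA\Psi\|+C\|h\nabla'A\Psi\|+O(h^\infty)\|\Psi\| .\tag{13}$$
Equation (12) holds because $B$ commutes with $\partial_z$, and its commutators with $h\partial_u$ and with smooth coefficients are $O(h)$ and microsupported where $B'=0$. For Eq. (13), use $A=A'A+O(h^\infty)$ and write the symbol of $A'$ as $c_1u+c_2\zeta$ with bounded symbols $c_1,c_2$. No calculus is needed at the corners, where $A$ is the identity.

Take $\|\psi_0\|=1$ and put
$$\Psi_\rho=\rho(W)\psi_0,\qquad\psi=A\Psi_\rho,\qquad e=\|(P-1)\psi\|_{-1}.$$
Pair $(P-1)\psi$ with $\psi$ and use Eq. (10). Then pair it with $u^2\psi$. This gives
$$\begin{aligned}\|\psi\|_1^2&\le C\|\psi\|^2+Ce\|\psi\|_1,\\ \|h\nabla'\psi\|^2&\le C\eta^{-1}e\|\psi\|_1+Ch^2\|\psi\|^2,\\ \|u\psi\|^2&\le C\|h\nabla'\psi\|^2+Ch\|\psi\|_1^2+Ce\|\psi\|_1 .\end{aligned}$$
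Together with Eq. (13), these imply $\|\psi\|_1\le Ce/\eta+O(h^\infty)$ for small $h$.

Now estimate $e$ by Eqs. (11) and (12). For $\eta\ge h$ we obtain
$$\|A\Psi_\rho\|_1\le C\frac h\eta\big(\|A'\Psi_\rho\|_1+\|A'\Psi_{\epsilon\rho}\|_1\big)+O(h^\infty).$$
The terms on the right have the same form as the one on the left. Iterating with nested cutoffs gives, for every $N$,
$$\|A\rho_n(W)\|\le C_N(h/\eta)^N .\tag{14}$$
For $0<\eta<h$ this bound follows from uniform boundedness.

Let $\tilde\omega$ be an almost analytic extension of $\omega$, supported near $R_0$, so that $|\bar\partial\tilde\omega|\le C_N\eta^N$ for every $N$. Stokes' formula and Eq. (14) give
$$\mathcal T:=\int\omega\,A\rho_n(W)\,dR=2i\iint_{\eta>0}\bar\partial\tilde\omega\;A\rho_n(W)\,d(\operatorname{Re}R)\,d\eta=O(h^\infty)$$
in operator norm.

To pass to the trace, let $\Pi$ project onto the first $\Lambda$ Dirichlet eigenfunctions of $\Omega$. For real $R$, Weyl's law bounds the trace norm of $\rho_n(W)H_R^{1/2}$ by $Ck^3$. Since $H_R^{-1/2}$ maps $L^2$ boundedly into $H_0^1$, it also gives $\|H_R^{-1/2}(1-\Pi)\|\le C\Lambda^{-1/2}$. Therefore
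$$|\operatorname{Tr}\mathcal T|\le\Lambda\|\mathcal T\|+Ck^3\Lambda^{-1/2}.$$
Taking $\Lambda$ to be an arbitrarily large power of $k$ shows that $\operatorname{Tr}\mathcal T=O(k^{-\infty})$.

*Step 3: the local trace.* It remains to evaluate $\operatorname{Tr}B\rho_n(W)$ for real $R$. We use the multiple-reflection formula of Balian and Bloch [22]. Its rigorous basis is the parametrix for transversally reflected rays [10,23], and Refs. [11,24] give it with the length as phase. It does not require nondegeneracy.

Let $x=(x_1,\dots,x_{2n})$ be the abscissas of points lying alternately on the two arcs. Let $\mathcal L(x,R)$ be the length of the closed polygon joining them. If the support of $B$ is small enough, the formula reads, uniformly in $R$,
$$\operatorname{Tr}B\rho_n(W)=\frac2\pi\Big(\frac k{4\pi i}\Big)^n\int_{\mathbb R^{2n}}e^{ik\mathcal L(x,R)}a(x,R;k)\,dx+O(k^{-\infty}).\tag{15}$$
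The amplitude $a\sim\sum_la_l(x,R)k^{-l}$ is smooth and supported in a small neighborhood of $x=0$, and $a_0(0,R)=1$. The prefactor consists of $T^\sharp/2\pi=2/\pi$ and a Fresnel factor $-(k/4\pi i)^{1/2}$ for each flight of length 2 with its reflection.

The wave-group form of the formula applies to $\rho_n(W)$. Indeed, with $\xi=\sqrt{H_R}-k$ we have $W=\xi+\xi^2/2k$. Taylor's formula expands $\rho_n(W)$ in powers of $1/k$, and the coefficients are functions of $\xi$ with Fourier transforms supported in $[4n-1,4n+1]$.

The corners do not affect Eq. (15). Up to time $4n+1$, the rays selected by $B$ remain near the axis and meet the arcs transversally. The parametrix is supported there and satisfies the equation and the boundary condition up to $O(k^{-\infty})$. By the energy estimate, it approximates the true wave to that order.

*Step 4: integration through the bifurcation.* Expanding the chord lengths gives
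$$\mathcal L=4n+q_R(x)+O(|x|^4),\qquad q_R(x)=\frac14\sum_i(x_i-x_{i+1})^2-\frac1R\sum_ix_i^2 .$$
Hence $\partial_R\mathcal L\ge c|x|^2$ on the support of $a$.

Put $\nu=k^{-1/2}$ and $x=\nu X$. After integration against $\omega$, each term of Eq. (15) leads to an integral
$$I_l(\nu)=\int dX\int dR\;\omega(R)\,a_l(\nu X,R)\,e^{i\Phi_\nu},\qquad \Phi_\nu=\frac{\mathcal L(\nu X,R)-4n}{\nu^2}.$$
The phase is smooth through $\nu=0$. On the support of the integrand,
$$\partial_R\Phi_\nu\ge c|X|^2,\qquad |\partial_\nu^p\partial_R^{p'}\Phi_\nu|\le C_{p,p'}|X|^{2+p}.$$
Each integration by parts in $R$ therefore gains a factor $|X|^{-2}$. So the inner integral and all its $\nu$ derivatives decay faster than any power of $|X|$, uniformly in $\nu$.

It follows that $I_l$ is smooth at $\nu=0$. The substitution $X\to-X$ shows that it is even. Its Taylor series is thus a series in $1/k$, which proves that $Y_k[w]$ has an expansion in integer powers of $1/k$.

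To compute the leading term, insert $e^{-\varepsilon|X|^2}$ in $I_0(0)$, exchange the two integrals, and let $\varepsilon\downarrow0$. The cyclic form $q_R$ has eigenvalues $\frac12(\cos\theta-\cos\frac{\pi p}n)$ for $p=0,\dots,2n-1$. The inserted factor replaces $\cos\theta$ by $\cos\theta_\varepsilon=\cos\theta+2i\varepsilon$, with $\operatorname{Im}\theta_\varepsilon<0$. The Gaussian integral, with the prefactor of Eq. (15), equals
$$\frac2\pi\prod_{p=0}^{2n-1}\Big(2\cos\theta_\varepsilon-2\cos\frac{\pi p}n\Big)^{-1/2}=\frac1{\pi i\sin n\theta_\varepsilon}.$$
The square roots are principal, and the sign is fixed by letting $\operatorname{Im}\theta_\varepsilon\to-\infty$. As distributions in $\theta$,
$$\operatorname{Re}\frac1{\pi i\sin n(\theta-i0)}=\sum_m(-1)^m\,\delta_{\rm Dirac}(n\theta-\pi m).$$
This proves Eq. (8).

Finally, Eq. (8) gives $Y_k[\delta w]/Y_k[w]\sim\delta_{m/n}+\sum_{l\ge1}b_lk^{-l}$. The combination in Eq. (9) preserves the constant term and cancels $k^{-1},\dots,k^{-(N-1)}$. ∎

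## 6. Summary and discussion

We have put the spectral detection of bifurcations proposed in Ref. [2] on a rigorous footing and extended it to general families in any dimension. A smoothed chi-squared value stays bounded where the orbits are nondegenerate and, under (N), diverges at every bifurcation. For analytic families it determines the bifurcation point to arbitrarily high order in $\hbar$. The width of the peak is therefore no limit on the accuracy. For the lemon-shaped billiard the same accuracy holds unconditionally at all points (2), because the parameter average removes the corner, gliding and chaotic contributions.

The estimates need only a narrow range of levels for each $k$. The window $\varphi$ decays rapidly and the number of levels grows polynomially. Discarding the levels with $|\epsilon_j|>k^\alpha$, for any fixed $\alpha>0$, therefore changes the statistics by $O(k^{-\infty})$.

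Equation (2) also contains points with $m>1$, which were not listed in Ref. [2]. Two of the unexplained maxima reported there, at $0.297$ and $0.0552$, lie slightly below $\delta_{2/5}\approx0.314$ and $\delta_{2/13}\approx0.0558$. Their displacements are comparable to those of the identified maxima. They may be true bifurcations, although our theorems do not decide this at finite energy.

The results have several limits.

- They are asymptotic. We have not estimated the constants or performed numerical tests, and the filter in Eq. (5) was chosen for generality rather than efficiency.
- Theorems 1(b) and 2 assume (N). They make no claim about a degenerate orbit that is not approached by any nondegenerate one.
- If $V_\delta\neq0$, the method needs levels at a range of values of $\hbar$.
- Theorem 3 uses the width of the billiard as an input and concerns only the bouncing orbit. The glancing orbits of the lemon-shaped billiard remain to be treated.
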